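\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\E}{\mathrm{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}

\title{Structure Learning of Colorings below the Maximum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many uniformly random proper $q$-colorings of an unknown $n$-vertex graph of maximum degree $d$ are needed to learn a graph with the same set of colorings. Blanca, Chen, \v{S}tefankovi\v{c} and Vigoda showed that $O(\log n)$ samples suffice when $q>d$, and that exponentially many are needed when $q<d-\sqrt d+\Theta(1)$. We close the gap between these ranges up to an additive constant. There is an absolute constant $C$ such that $O_d(\log n)$ samples suffice whenever $q\ge d-\sqrt d+C$. Thus the transition from logarithmic to exponential sample complexity occurs at $q=d-\sqrt d+O(1)$, well inside the tree non-uniqueness region. The main ingredient is a proof that, in this range, the probability that two vertices receive the same color is either zero or bounded below independently of $n$.

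We also sharpen the two earlier bounds. For $q>d$ the sample complexity is $\Theta\big(q^3(q-d)^{-2}\log n\big)$. The exponential lower bound holds for all $3\le q\le d+\frac32-\sqrt{d+1/4}$, a range that contains pairs $(q,d)$ for which colorability can be decided in polynomial time.
\end{abstract}

\section{Introduction}

Structure learning is the task of recovering the graph of a Markov random field from independent samples. For soft-constraint models with bounded degree and interaction strengths bounded above and below, logarithmically many samples suffice, whether or not correlations decay~\cite{Bresler,VMLC,HKM,KM}. Models with hard constraints behave differently. Distinct graphs may define the same distribution, and graphs with distinct distributions may differ only on an exponentially rare set of configurations.

This paper concerns proper colorings. For a $q$-colorable graph $G$, let $\Omega_G$ be its set of proper colorings with colors $[q]=\{1,\dots,q\}$, and let $\pi_G$ be the uniform distribution on $\Omega_G$. Let $\G(n,d)$ be the family of $q$-colorable graphs on $n$ labeled vertices with maximum degree at most $d$. Two graphs are \emph{equivalent} if they have the same proper $q$-colorings. An \emph{equivalent-structure learning algorithm} receives $L$ independent samples from $\pi_G$, for an unknown $G\in\G(n,d)$, and must output a graph equivalent to $G$.

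Bresler, Gamarnik and Shah~\cite{BGS} gave a structure learning algorithm for the hard-core model, and Blanca, Chen, \v{S}tefankovi\v{c} and Vigoda~\cite{BCSV} extended the study to general $H$-colorings. (See~\cite{FYZ} for recent work on the analogous problem for CNF formulas.) For proper colorings, the main theorem of~\cite{BCSV} has three parts. When $q>d$, the graph $G$ itself can be recovered from $O(qd^3\log n)$ samples. When $q\le d$, exact recovery is impossible. When $q\ge3$ and $d\ge q+\lceil\sqrt{q-1}\,\rceil+1$, even equivalent-structure learning needs exponentially many samples. For the roughly $\sqrt d$ remaining values of $q$, they prove a lower bound $\exp(\Omega(d-q))$ that does not grow with $n$. To our knowledge, no bound on the order of growth in $n$ has since been obtained in that range.

There are two natural candidates for the threshold. One is $q=d$, where uniqueness of the Gibbs measure on the $d$-regular tree fails. The other comes from the decision problem. Throughout the paper we write
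\[
k=d-q+1 .
\]
For $3\le q\le d$, deciding $q$-colorability in maximum degree $d$ is NP-complete if $k(k+1)>d$~\cite{EHK}. Molloy and Reed~\cite{MR14} proved that it is in P if $k(k+1)\le d$ and $d$ is a large constant. Distributed coloring has nearly the same threshold~\cite{BE,FHJM}. These algorithms construct one coloring, and so they do not determine which events are likely under $\pi_G$.

\subsection{Results}

We show that the second candidate is correct, up to an additive constant.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following hold for all $d\ge1$, $q\ge2$ and $\eps\in(0,1/2)$. The lower bounds apply to every equivalent-structure learning algorithm for $\G(n,d)$ with success probability at least $2/3$.
\begin{enumerate}
\item \textbf{Optimal learning for $q>d$:} With probability at least $1-\eps$, the graph $G$ can be recovered in time $O(Ln^2)$ from
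\[
L=O\Big(\frac{q^3}{(q-d)^2}\log\frac n\eps\Big)
\]
samples. If $n\ge(2d+2)^2$, then $\Omega\big(q^3(q-d)^{-2}\log n\big)$ samples are necessary.

\item \textbf{Efficient learning for $d-\sqrt d+C\le q\le d$:} With probability at least $1-\eps$, a graph equivalent to $G$ can be found in time $O(Ln^2)$ from
\[
L=d^{\,O(kd/(d-k^2))}\log\frac n\eps
\]
samples. Moreover, $\Omega(q\log n)$ samples are necessary.

\item \textbf{Lower bound for $3\le q\le d+\frac32-\sqrt{d+1/4}$:} In this range, which is the same as $3\le q\le d$ and $k(k+1)\ge d$, the number of samples needed is $\Omega\big((3/2)^{n/(2d)}\big)$ for all $n\ge4d+2$.
\end{enumerate}
\end{theorem}

\noindent
Part 2 is the main result. Its prefactor is always at most $d^{O(d)}$, and it is polynomial in $d$ when $d-q$ is bounded. When $k\le(1-\delta)\sqrt d$ for a fixed $\delta>0$, it is $\exp(O(k\log d))$. This matches the bound $\exp(\Omega(d-q))$ of~\cite{BCSV} up to the factor $\log d$ in the exponent.

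The graph found in Part 2 is the unique edge-maximal graph equivalent to $G$, and it may have degrees larger than $d$. If the output must belong to $\G(n,d)$, as in~\cite{BCSV}, exhaustive search supplies such a graph without further samples. We claim no polynomial running time for that extra step.

Part 3 lowers the required degree from $q+\lceil\sqrt{q-1}\,\rceil+1$ to $q+\lceil\sqrt{q-1}\,\rceil-1$. (The bound of~\cite{BCSV} also applies to exponentially small success probabilities; ours is for constant success probability.) The new range includes $d=k(k+1)$, where colorability is in P for large $d$. Hence the thresholds for learning and for deciding colorability are not identical.

We do not determine the threshold exactly. For each $d$, at most $C$ values of $q\ge3$ fall between Parts 2 and 3, and our constant $C$ is very large. We conjecture that, for large $d$, $O_d(\log n)$ samples suffice whenever $q\le d$ and $k(k+1)<d$.

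Part 2 follows from a statement about random colorings. For vertices $u\ne v$, let
\[
p_G(u,v)=\Pr_{\sigma\sim\pi_G}[\sigma(u)=\sigma(v)].
\]

\begin{theorem}\label{thm:gap}
Let $d-\sqrt d+C\le q\le d$ and $G\in\G(n,d)$. For all $u\ne v$, either $p_G(u,v)=0$ or $p_G(u,v)\ge d^{-O(kd/(d-k^2))}$.
\end{theorem}

\noindent
When $q\le d$, a coloring may admit no local changes, so the recoloring argument used for $q>d$ breaks down. We use instead the decomposition of a graph into sparse vertices and almost-cliques due to Reed~\cite{Reed} and Molloy and Reed~\cite{MR02}. We then bound ratios of numbers of colorings by induction. This style of counting is due to Rosenfeld~\cite{Ros}. It was applied to locally sparse graphs by Hurley and Pirot~\cite{HP21,HP23} (see also~\cite{Mart}), from whom we take the use of such ratios to control vertices with few available colors. The new ingredient is a relaxation for almost-cliques: we allow \emph{one color} to be repeated across the boundary of \emph{one almost-clique}. We show that this multiplies the number of colorings by at most an absolute constant. We do not use the main theorem of~\cite{MR14}.

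Section~\ref{sec:learning} describes the algorithm and proves Parts 1 and 3. Section~\ref{sec:efficient} states the ratio bounds and deduces Theorem~\ref{thm:gap} from them. Section~\ref{sec:block} studies a single almost-clique, and Section~\ref{sec:induction} proves the ratio bounds.

\section{Learning proper $q$-colorings}\label{sec:learning}

In this section we reduce both upper and lower bounds to estimates on $p_G$, and then prove Parts 1 and 3 of Theorem~\ref{thm:main}. We write $\partial v$ for the neighborhood of $v$.

\subsection{The algorithm and a general lower bound}

We use the algorithm of~\cite{BGS,BCSV}: join $u$ and $v$ unless some sample gives them the same color. It runs in time $O(Ln^2)$. Let $\bar G$ be the graph whose edges are the pairs with $p_G(u,v)=0$. It contains $G$ and is equivalent to $G$.

\begin{lemma}\label{lem:upper}
If every nonzero value of $p_G$ is at least $p$, and $L\ge p^{-1}\ln(n^2/\eps)$, then the algorithm outputs $\bar G$ with probability at least $1-\eps$.
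\end{lemma}

\begin{proof}
Every edge of $\bar G$ is output. Each other pair is output with probability at most $(1-p)^L\le\eps/n^2$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $G_0\in\G(n_0,d)$ have nonadjacent vertices $u,v$ of degree less than $d$, with $p=p_{G_0}(u,v)\in(0,1/2]$. If $m=\lfloor n/n_0\rfloor\ge1$, then equivalent-structure learning in $\G(n,d)$ with success probability $2/3$ requires $\Omega(p^{-1}\log(2m))$ samples.
\end{lemma}

\begin{proof}
Take $m$ disjoint copies of $G_0$ and pad with isolated vertices. In each copy, add the edge $\{u,v\}$ independently with probability $1/2$. The $2^m$ possible graphs lie in $\G(n,d)$ and are pairwise inequivalent.

In one copy, the most likely explanation of the samples is that the edge is present exactly when no sample has $\sigma(u)=\sigma(v)$. This guess fails with probability $(1-p)^L/2$. The posterior distribution is a product over the copies, so every algorithm succeeds with probability at most
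\[
\big(1-(1-p)^L/2\big)^m\le\exp\big(-m4^{-pL}/2\big).
\]
If this is at least $2/3$, then $4^{pL}\ge1.2m$.
\end{proof}

\noindent
Two isolated vertices have $p=1/q$, which gives the lower bound in Part 2. The upper bound in Part 2 follows from Lemma~\ref{lem:upper} and Theorem~\ref{thm:gap}.

\subsection{Optimal structure learning when $q\ge d+1$}

The next lemma refines the recoloring argument of~\cite{BCSV}. It shows that $\bar G=G$, and with Lemma~\ref{lem:upper} it gives the upper bound in Part 1.

\begin{lemma}
If $q>d$ and $u,v$ are nonadjacent in $G\in\G(n,d)$, then $p_G(u,v)\ge(q-d)^2/(2q^3)$.
\end{lemma}

\begin{proof}
Let $G'=G-u-v$ and $N=\partial u\cup\partial v$. Let $Z_i$ count the colorings of $G'$ in which exactly $i$ vertices of $N$ have color $1$. By symmetry, the expected number of such vertices is at most $2d/q$. Markov's inequality gives $Z_0+Z_1\ge(1-d/q)|\Omega_{G'}|$.

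A vertex of $N$ has degree at most $d-1$ in $G'$, so it can always be given $q-d$ other colors. Hence $(q-d)Z_1\le2dZ_0$, and
\[
Z_0\ge\frac{(q-d)^2}{q(q+d)}\,|\Omega_{G'}|.
\]
Finally, $G$ has $qZ_0$ colorings with $\sigma(u)=\sigma(v)$, and $|\Omega_G|\le q^2|\Omega_{G'}|$.
\end{proof}

For the lower bound, it suffices by Lemma~\ref{lem:lower} to find $G_0$ on at most $2d+2$ vertices with $p=O((q-d)^2/q^3)$ and $0<p\le1/2$. If $q>2d$ or $q$ is bounded, two isolated vertices will do.

Otherwise, let $h_1=\lfloor(d-1)/2\rfloor$ and $h_2=\lceil(d-1)/2\rceil$, and take two disjoint copies of $K_d$. In the first, join $u$ to $h_1$ vertices and $v$ to $h_2$ others. In the second, do the same with $u$ and $v$ exchanged. Then $u$ and $v$ have degree $d-1$.

Write $(x)_i=x(x-1)\cdots(x-i+1)$. If $u$ and $v$ have the same color, each clique has $(q-1)_{d-1}(q-d+1)$ colorings. If their colors differ, it has at least $h_1h_2(q-2)_{d-3}(q-d+1)$ colorings, obtained by placing the color of each of $u,v$ on a neighbor of the other. Therefore
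\[
0<p\le\frac1{q-1}\Big(\frac{(q-1)(q-d+1)}{h_1h_2}\Big)^2=O\Big(\frac{(q-d)^2}{q^3}\Big).
\]
This completes the proof of Part 1.

\subsection{Strong lower bound when $k(k+1)\ge d$}

The condition $k(k+1)\ge d$ is the same as $k^2\ge q-1$. We use the gadget of~\cite{EHK,MR14,BCSV}: a clique on $q-1$ vertices, completely joined to an independent set of size $k$. It has $d$ vertices, and its independent set is monochromatic in every $q$-coloring. We link two chains of gadgets to each other directly, which avoids the extra degree used in~\cite{BCSV}.

Let $I_0=\{u\}$ and $I_0'=\{v\}$. For $1\le i\le m$, take two gadgets with cliques $C_i,C_i'$ and independent sets $I_i,I_i'$. Join one vertex of $C_i$ to a vertex of $I'_{i-1}$, and join each of its other $q-2$ vertices to a vertex of $I_{i-1}$. Treat $C_i'$ in the same way, with $I_{i-1}$ and $I_{i-1}'$ exchanged.

Each of $I_{i-1},I'_{i-1}$ receives $q-1\le k^2$ new edges. For $i\ge2$ we distribute them so that each vertex receives at most $k$. The resulting graph $G_m$ has $2md+2$ vertices and maximum degree at most $d$, and $u,v$ have degree $q-1<d$. Part 3 follows from Lemma~\ref{lem:lower} and the next lemma, with $m=\lfloor(n-2)/(2d)\rfloor$.

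\begin{lemma}
$0<p_{G_m}(u,v)\le(2/3)^m$.
\end{lemma}

\begin{proof}
Suppose $I_{i-1}$ and $I'_{i-1}$ have colors $a$ and $b$. If $a=b$, then $I_i$ and $I_i'$ must also have color $a$, and level $i$ has exactly $(q-1)!^2$ colorings.

Let $a\ne b$. The gadget $C_i\cup I_i$ has $(q-2)(q-2)!$ colorings in which $I_i$ has color $a$, and $(q-2)!$ for each other color of $I_i$. The same holds for $C_i'\cup I_i'$ with $b$ in place of $a$. So the number of colorings of level $i$ in which $I_i$ and $I_i'$ have different colors is
\[
\big((2q-3)^2-3(q-2)\big)(q-2)!^2\ \ge\ \tfrac32\,(q-1)!^2 ,
\]
where the inequality reduces to $(q-3)(5q-9)\ge0$. Multiplying over the levels proves the lemma.
\end{proof}

\section{Efficient learning when $q\ge d-\sqrt d+C$}\label{sec:efficient}

In this section we prove Theorem~\ref{thm:gap}, assuming the ratio bounds of Theorem~\ref{thm:ratio}. Let $\Lambda$ be a sufficiently large absolute constant and put $C=2\Lambda^3+1$. For the rest of the paper, $d-\sqrt d+C\le q\le d$, and
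\[
r=d-k^2,\qquad \ell=\lfloor r/\Lambda^2\rfloor,\qquad \zeta=1000\ell .
\]
Since $1\le k\le\sqrt d-2\Lambda^3$, we have $r\ge2\Lambda^3\sqrt d$. Hence
\begin{equation}\label{eq:scales}
\Lambda k\le\Lambda\sqrt d\le\ell\le r/\Lambda^2\le d/\Lambda^2 .
\end{equation}
We use these inequalities freely.

\subsection{Blocks and relaxed colorings}

Consider a graph of maximum degree at most $d$. A vertex is \emph{sparse} if its neighborhood spans at most $\binom d2-\zeta d$ edges. For a vertex set $X$ and $x\in X$, let $\deg_X(x)=|\partial x\cap X|$ and $e(x)=d+1-\deg_X(x)\ge1$. We call $X$ a \emph{block} if
\begin{equation}\label{eq:block}
\big||X|-d\big|\le10\zeta,\qquad \max_{x\in X}e(x)\le0.3d,\qquad \sum_{x\in X}e(x)\le10\zeta d .
\end{equation}
We need the following decomposition, which requires only $\zeta\le d/100$.

\begin{lemma}[{\cite{Reed}, \cite[Chapter 15]{MR02}; see also~\cite{BE}}]\label{lem:decomp}
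The vertices of a $d$-regular graph can be partitioned into a set $S$ of sparse vertices and sets $X_1,\dots,X_t$ with the following properties. Each $X_i$ has between $d-8\zeta$ and $d+4\zeta$ vertices, and at most $8\zeta d$ edges leave it. A vertex belongs to $X_i$ if and only if it has at least $3d/4$ neighbors in $X_i$.
\end{lemma}

\noindent
The lemma extends to maximum degree at most $d$, with $\sum_{x\in X_i}(d-\deg_{X_i}(x))\le8\zeta d$. Indeed, make the graph regular by repeatedly taking two copies and joining the two copies of each vertex of degree less than $d$. The new edges lie in no triangle, while any two vertices of $X_i$ have a common neighbor in $X_i$. So each $X_i$ lies within one copy of the original graph, and we may restrict the partition to that copy. Each $X_i$ is a block, and it remains one after deleting up to $k+1$ vertices.

\begin{definition}
An \emph{instance} $M$ consists of the following data.
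\begin{enumerate}
\item A graph of maximum degree at most $d$, partitioned into blocks and a set $S$. Each vertex of $S$ is sparse and has at most $3d/4$ neighbors in each block.
\item A set $B$ of \emph{banned} vertices. Each block $X$ must be either \emph{open}, meaning that $|X\cap B|\le3d/4$ and $X$ is $q$-colorable, or \emph{closed}, meaning that $X\subseteq B$ and $X$ is $(q-1)$-colorable.
\item A set $R$ of \emph{waivers}. A waiver is a pair $(X,a)$ of a block and a color, where $a\ne1$ if $X$ is closed.
\end{enumerate}
A \emph{configuration} of $M$ assigns a color in $[q]$ to each vertex, subject to two rules. If both ends of an edge have color $a$, then the edge leaves some block $X$ with $(X,a)\in R$. If a banned vertex has color $1$, then it lies in a block $X$ with $(X,1)\in R$. We write $Z(M)$ for the number of configurations, and $\Pr_M$ for the uniform distribution on them.
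\end{definition}

When $R=\emptyset$, the configurations are the proper colorings that avoid color $1$ on $B$. An instance can be \emph{relaxed} in two ways: by adding a waiver, giving $M+(X,a)$, or by deleting a vertex $v\in S$, giving $M-v$. Both operations produce instances. A vertex of $S$ is \emph{heavy} if at least $5\Lambda\ell$ of its neighbors lie in blocks, and \emph{light} otherwise.

\begin{theorem}\label{thm:ratio}
There is an absolute constant $K\ge1$ such that every instance $M$ has $Z(M)>0$ and satisfies:
\begin{enumerate}
\item[(a)] $Z(M+(X,a))\le K\,Z(M)$ for every waiver $(X,a)$;
\item[(b)] $Z(M)\ge\ell\,Z(M-v)$ for every $v\in S$, and $Z(M)\ge\Lambda\ell\,Z(M-v)$ if $v$ is heavy;
\item[(c)] $\Pr_M[\sigma(x)=a]\le1/\ell$ for every vertex $x$ and color $a$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:gap}}

Giving $u$ and $v$ color $1$ may force that color onto further vertices. The first fact below limits this propagation; similar degree counts appear in~\cite{MR14}. The second says that a partial coloring of a block can be completed with few changes. Both are proved at the end of the section.

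\begin{fact}\label{fact:minimal}
Let $X$ be a block, and let $\rho\subseteq X$ be inclusion-minimal such that $X\sm\rho$ is $(q-1)$-colorable. Then $|\rho|\le k+1$, and each vertex of $\rho$ has at most $k$ neighbors outside $X$.
\end{fact}

\begin{fact}\label{fact:mend}
Let $X$ be a $(q-1)$-colorable block, let $Y\subseteq X$, and let $\sigma$ be a proper $(q-1)$-coloring of $X\sm Y$. Then some proper $(q-1)$-coloring of $X$ agrees with $\sigma$ on all but $O(|Y|+k)$ vertices.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Suppose $p_G(u,v)>0$, and fix $\tau\in\Omega_G$ with $\tau(u)=\tau(v)=1$. Apply Lemma~\ref{lem:decomp} to $G'=G-u-v$. In this proof, implied constants may depend on the absolute constant $\Lambda$.

\medskip\noindent
\textbf{Step 1: fixing color $1$ near $u$ and $v$.} Start with $P=\emptyset$ and $B=\partial u\cup\partial v$. To \emph{close} a block $X$ with a set $\rho\subseteq X$ means to add $\rho$ to $P$, and to add $X$ and all neighbors of $\rho$ to $B$. Let $\Phi$ be the number of vertices of $B$ outside closed blocks. Initially $\Phi\le2d$.

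While some block $X$ that is not yet closed has $|X\sm B|\le r/3$, close it with a minimal set $\rho\subseteq X\cap\tau^{-1}(1)$ such that $X\sm\rho$ is $(q-1)$-colorable. By Fact~\ref{fact:minimal}, this decreases $\Phi$ by at least
\[
(d-8\zeta-r/3)-k(k+1)\ge r/2 .
\]
So the process stops after at most $4d/r$ steps.

Since $\Phi\le2d$, at most two remaining blocks have $|X\cap B|>0.7d$. We close these in turn. If $X$ is $(q-1)$-colorable, we use $\rho=\emptyset$. Otherwise $\tau$ uses all $q$ colors on $X$, so all but $2(|X|-q)\le10\zeta$ vertices of $X$ are alone in their color class within $X$. More than $r/3-10\zeta>k$ of these vertices lie outside $B$. We close $X$ with $\rho=\{y\}$ for one such vertex $y$. By Fact~\ref{fact:minimal}, this adds at most $k$ vertices outside $X$ to $B$, so a choice remains for the second block.

Every block that is not closed now has $|X\cap B|\le0.7d+2k\le3d/4$. The set $P\cup\{u,v\}$ is independent, and all its neighbors lie in $B$. Let $M_0$ be the instance on $G'-P$ with blocks $X\sm P$, banned set $B\sm P$ and no waivers. Every configuration of $M_0$ extends to a proper coloring of $G$ by giving color $1$ to $P\cup\{u,v\}$. Thus
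\begin{equation}\label{eq:M0}
p_G(u,v)\ge\frac{Z(M_0)}{q^2|\Omega_{G'}|}.
\end{equation}
We now transform $M_0$ into the instance on $G'$ with no bans and no waivers.

\medskip\noindent
\textbf{Step 2: lifting the bans outside closed blocks.} There are at most $2d+2k\le3d$ such bans, and we lift them one at a time. By Theorem~\ref{thm:ratio}(c), each step multiplies $Z$ by at most $(1-1/\ell)^{-1}$. The total factor is $\exp(O(d/r))$.

\medskip\noindent
\textbf{Step 3: reopening the closed blocks.} Let $M$ be the current instance, with a closed block $X\sm\rho$. Let $M'$ be obtained by restoring $\rho$ and lifting all bans on $X$. We claim that $Z(M')\le d^{O(k)}Z(M)$.

First, $d/r\le2k$: either $k^2\le d/2$ and $d/r\le2$, or $d/r\le\sqrt d\le2k$. By Theorem~\ref{thm:ratio}(c) and Markov's inequality, at least half of the configurations of $M'$ use color $1$ on at most $2|X|/\ell=O(k)$ vertices of $X$.

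Given such a configuration, delete $\rho$, uncolor the remaining vertices of color $1$ in $X$, and apply Fact~\ref{fact:mend} with the colors $2,\dots,q$. This changes at most $h=O(k)$ vertices. The result is a configuration of $M$ with at most $h$ waivers added, one for each new color of a changed vertex. There are $d^{O(k)}$ possible sets of waivers. By Theorem~\ref{thm:ratio}(a), each has at most $K^hZ(M)$ configurations. Each result arises from at most $d^{O(k)}$ configurations of $M'$, which proves the claim.

There are $O(d/r)$ closed blocks, so $|\Omega_{G'}|\le d^{O(kd/r)}Z(M_0)$. The theorem follows from~\eqref{eq:M0}.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:minimal}]
Assume $\rho\ne\emptyset$, and fix a $(q-1)$-coloring of $X\sm\rho$. By minimality, every $x\in\rho$ has neighbors of all $q-1$ colors. So it has at most $d-(q-1)=k$ neighbors outside $X$.

Since $|X|<2(q-1)$, some color class is a single vertex $y$, and $y$ is adjacent to all of $\rho$. Also, $y$ has a neighbor in each of the other $q-2$ classes, since otherwise we could recolor $y$ and give its color to a vertex of $\rho$. Hence $|\rho|\le d-(q-2)=k+1$.
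\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:mend}]
As long as some color is unused, or can be made unused by recoloring one vertex, give that color to an uncolored vertex. This changes at most $2|Y|$ vertices. If all of $X$ becomes colored, we are done.

Otherwise all $q-1$ colors are in use. Let $A$ be the set of vertices that are alone in their color class. Each of them has a neighbor in every other class. We have $|X\sm A|\le2(|X|-q+1)\le0.01d$, so every vertex of $X$ has at least $0.69d\ge\frac23|A|$ neighbors in $A$.

Let $w$ be the number of vertices in classes of size at least two. There are at most $w/2$ such classes, so a vertex of $A$ is adjacent to at most $w/2+k+1$ of these $w$ vertices. Double counting gives $\frac23w\le\frac12w+k+1$, that is, $w\le6(k+1)$. Hence $|X|-(q-1)\le w+|Y|$.

Now take a proper coloring of $X$ that uses all $q-1$ colors. At most $2(w+|Y|)$ of its vertices lie in classes of size at least two. Permute its colors to agree with the current coloring on the vertices that are alone in their class in both colorings.
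\end{proof}

\section{List colorings of a block}\label{sec:block}

In this section we show that if a color is allowed everywhere in a block, then no vertex is very likely to receive it. From now on, implied constants do not depend on $\Lambda$.

Fix a block $X$. In this section, neighbors are taken within $X$. A list assignment $\cL$ is \emph{admissible} if $|[q]\sm\cL(x)|\le e(x)$ for all $x\in X$. Let $Z_\cL$ be the number of proper colorings of $X$ from these lists, and let $Z_\cL(\mathcal E)$ count those in the event $\mathcal E$. Let $\cL+a$ be obtained by adding color $a$ to every list.

We first treat vertices with $e(x)$ large.

\begin{lemma}\label{lem:exceptional}
Let $\cL$ be admissible, let $a\in[q]$ and $x\in\rho\subseteq X$, and suppose $e(x)\ge500\zeta$. Then
\[
Z_\cL\big(\sigma^{-1}(a)=\rho\big)\le\frac5{e(x)}\,Z_\cL\big(\sigma^{-1}(a)=\rho\sm\{x\}\big).
\]
\end{lemma}

\begin{proof}
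Let $\sigma^{-1}(a)=\rho$. At least $e(x)-k-1$ colors $c\ne a$ appear on no neighbor of $x$. Discard $c$ if it is missing from more than $d/10$ lists, or if $\sum_{y:\sigma(y)=c}e(y)>d/10$. By~\eqref{eq:block} we discard at most $200\zeta$ colors, so at least $e(x)/2$ remain.

For each remaining $c$, choose $b\in\cL(x)\sm\{a,c\}$ such that exchanging $b$ and $c$ throughout $X$ respects the lists. There are at least $q-0.3d-0.2d-2\ge0.4d$ choices. After the exchange no neighbor of $x$ has color $b$, and we recolor $x$ with $b$. The resulting coloring and the color $c$ determine $\sigma$ and $b$. So each result arises at most $d$ times.
\end{proof}

Part (i) of the next lemma is where the condition $k^2<d$ is essential. Part (ii) improves it when many vertices have large $e(y)$.

\begin{lemma}\label{lem:spread}
Let $\cL$ be admissible, suppose that $a$ belongs to every list, and let $z\in X$.
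\begin{enumerate}
\item[(i)] $Z_\cL(\sigma(z)=a)\le(50/r)\,Z_\cL$.
\item[(ii)] Suppose that $e(z)\le r/10$, that $1\le j\le\sqrt d$, and that at least $d/10$ vertices $y$ have $e(y)\ge j$. Then
\[
Z_\cL(\sigma(z)=a)\le O\Big(\frac1{j\sqrt d}\Big)\Big(Z_\cL+\frac1d\sum_{c\ne1}Z_{\cL+c}\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $e(z)>r/10$, then (i) follows by summing Lemma~\ref{lem:exceptional} over $\rho$. So assume $e(z)\le r/10$ and $Z_a:=Z_\cL(\sigma(z)=a)>0$. Let $\sigma$ be uniform among these $Z_a$ colorings. Let $W$ be the set of vertices other than $z$ that are not adjacent to $z$, and let $\rho=\sigma^{-1}(a)\sm\{z\}\subseteq W$. By~\eqref{eq:block}, $|W|\le r/10+10\zeta$.

The \emph{obstacles} of a vertex $x$ are its neighbors and the elements of $[q]\sm\cL(x)$. Each obstacle carries a color, and there are at most $d+1=q+k$ obstacles. Let $\alpha(x)\ge1$ be the number of colors carried by none of them; these are the colors available to $x$. Then
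\begin{equation}\label{eq:surplus}
\#\{\text{obstacles of }x\}-\#\{\text{colors they carry}\}\le k+\alpha(x).
\end{equation}
Given the other colors, a vertex $x\in W$ is uniform on its available colors. Hence
\begin{equation}\label{eq:alpha}
\E\big[\alpha(x)\mathbf 1\{x\in\rho\}\big]\le1 .
\end{equation}
Call $x\in\rho$ \emph{ordinary} if $e(x)<500\zeta$ and $\alpha(x)\le d/1000$. Let $t$ be the number of ordinary vertices, and let $\bar t=\E t$. Lemma~\ref{lem:exceptional} and~\eqref{eq:alpha} give
\[
k\,\E\big[|\rho|-t\big]\le k|W|\Big(\frac1{100\zeta}+\frac{1000}d\Big)\le|W| .
\]

\medskip\noindent
\textbf{Moving $z$ to another color.} Call a color $b$ \emph{bad} if $b\notin\cL(z)$, or if some $x\in\rho$ has $b\notin\cL(x)$ and also a neighbor of color $b$. By~\eqref{eq:surplus}, there are at most $e(z)+\sum_{x\in\rho}(k+\alpha(x))$ bad colors.

If $b$ is not bad, exchange $a$ and $b$ on the component of $z$ in the subgraph induced by these two colors. (For $b=a$, do nothing.) This respects the lists, because $a$ lies in every list and every vertex of $\rho$ in the component has a neighbor of color $b$. The result determines $(\sigma,b)$. Therefore
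\begin{equation}\label{eq:kempe}
Z_\cL/Z_a\ \ge\ q-e(z)-2|W|-k\bar t\ \ge\ d-k\bar t-0.3r-O(\zeta).
\end{equation}

\medskip\noindent
\textbf{Bounding $\bar t$.} For an ordinary vertex $x$, let $Y_x$ be the set of its neighbors whose color is carried by no other obstacle of $x$. By~\eqref{eq:surplus},
\[
|Y_x|\ge\deg_X(x)-2(k+\alpha(x))\ge0.99d .
\]
A \emph{move} is a triple $(x,y,c)$, where $x$ is ordinary, $y\in Y_x$, and $c\ne\sigma(y)$ appears on no neighbor of $y$. It gives $x$ the color $\sigma(y)$ and gives $y$ the color $c$. The result is proper and keeps color $a$ at $z$, and it respects the lists except possibly at $y$. The result and the pair $(x,y)$ determine $\sigma$. So each list coloring arises from at most $|W|d$ moves.

Let $t_y$ be the number of ordinary neighbors of $y$. An ordinary vertex is adjacent to all but at most $510\zeta$ vertices of $X$. Hence, with $\beta=1-10200\zeta/d$,
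\begin{equation}\label{eq:avg}
\sum_{y\in Y}t_y\ge\beta t|Y|\qquad\text{whenever }Y\subseteq X\text{ and }|Y|\ge d/20 .
\end{equation}
By~\eqref{eq:surplus}, $y$ has at least $t_y-k-2$ available colors besides its own. So there are at least $0.99d\cdot t(\beta t-k-2)_+$ moves from $\sigma$ that respect the lists. This expression is convex in $t\ge0$, and Jensen's inequality gives
\[
\bar t\,(\beta\bar t-k-2)_+\le2|W| .
\]
If $\bar t\ge k$, it follows that $k\bar t\le(k^2+2k+2|W|)/\beta$. In all cases, $k\bar t\le k^2+0.3r+O(\zeta)$. Now~\eqref{eq:kempe} gives $Z_\cL/Z_a\ge0.4r-O(\zeta)\ge r/3$, which proves (i).

\medskip\noindent
\textbf{Proof of (ii).} By (i) we may assume $j\sqrt d>2r$. Then $r<d/2$, so $k>0.7\sqrt d$. If $\bar t\le k-j/4$, then~\eqref{eq:kempe} gives $Z_\cL/Z_a\ge kj/4$, and we are done.

Suppose $\bar t>k-j/4\ge0.45\sqrt d$. We count the moves with $e(y)\ge j$ and $c\ne1$, now allowing $c\notin\cL(y)$. Each $Y_x$ contains at least $d/20$ vertices $y$ with $e(y)\ge j$. The neighbors of such a vertex use at most $d+2-j-t_y$ colors, which leaves at least $t_y+j-k-3$ choices of $c$. Since $j>2r/\sqrt d$ and $\Lambda$ is large,
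\[
\beta\bar t+j-k-3\ge3j/4-O(\zeta/\sqrt d)\ge j/2 .
\]
By~\eqref{eq:avg} and Jensen's inequality, the expected number of these moves is $\Omega(jd^{3/2})$.

If $c\notin\cL(y)$, the result is an $(\cL+c)$-coloring in which $y$ is the only vertex violating $\cL$. So it arises from at most $|W|$ moves. Applying (i) to $\cL$ and to each $\cL+c$, we obtain
\[
\Omega(jd^{3/2})\,Z_a\le|W|\cdot\frac{50}r\Big(dZ_\cL+\sum_{c\ne1}Z_{\cL+c}\Big).
\]
Since $|W|\le r$, this proves (ii).
\end{proof}

\begin{corollary}\label{cor:insert}
Fix $\eta>0$, and let $\Lambda$ be large in terms of $\eta$. Let $\cL$ be admissible, with $a$ in every list. If $U\subseteq X$ and $|U|\ge\eta d$, then $Z_\cL(\sigma^{-1}(a)\subseteq U)\ge(\eta/2)Z_\cL$.
\end{corollary}

\begin{proof}
Given $\sigma$, count the colors $b$ that lie in the list of every vertex of color $a$ and satisfy $\sigma^{-1}(b)\subseteq U$. There are at least $q-|X\sm U|-\sum_{x:\sigma(x)=a}e(x)$ of them. By Lemma~\ref{lem:spread}(i), the average of this quantity is at least
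\[
\eta d-k-10\zeta-500\zeta d/r\ge\eta d/2 .
\]
Exchanging $a$ and $b$ gives a list coloring with $\sigma^{-1}(a)\subseteq U$. Each such coloring arises at most $q\le d$ times.
\end{proof}

\section{Counting relaxed colorings}\label{sec:induction}

In this section we prove Theorem~\ref{thm:ratio}. Call an instance \emph{good} if $Z>0$ and statements (a) and (b) hold for it and for every instance obtained from it by relaxations. We first derive properties of good instances, and then use them in the induction step.

The constants are chosen in the following order. Lemma~\ref{lem:unblocked} defines an explicit function $\eta(\delta)$, and we set $K=4/\eta(1/2)$. Later we choose $\delta$ small in terms of $K$. Finally we take $\Lambda$ large in terms of $K$ and $\delta$.

We use Section~\ref{sec:block} as follows. Fix a block $X$ and a coloring $\omega$ of the other vertices that satisfies the constraints not involving $X$. The configurations extending $\omega$ are the colorings of $X$ from certain lists $\cL_\omega$. These lists are admissible, because $x\in X$ loses at most one color to each of its at most $e(x)-1$ outside neighbors, and possibly color $1$ to a ban. Adding the waiver $(X,a)$ replaces $\cL_\omega$ by $\cL_\omega+a$, and does not change the set of possible $\omega$.

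\subsection{Properties of good instances}

For $v\in S$, let $\alpha(v)$ be the number of colors available to $v$ given the other colors. Let $m_v$ be the number of colors that do not appear on $\partial v$. This also makes sense for configurations of $M-v$, and
\begin{equation}\label{eq:extend}
Z(M)\ge Z(M-v)\,\big(\E_{M-v}[m_v]-1\big).
\end{equation}
A neighbor of $v$ is \emph{unique} if no other neighbor of $v$ has its color. Since $\partial v$ has at most $d$ vertices and uses $q-m_v$ colors,
\begin{equation}\label{eq:unique}
\text{at most $k+m_v$ colors repeat on $\partial v$, and at most $2(k+m_v)$ neighbors are not unique.}
\end{equation}

\begin{fact}\label{fact:marginals}
Let $M$ be good and let $a\in[q]$.
\begin{enumerate}
\item[(i)] If $v\in S$, then $\E_M[1/\alpha(v)]\le1/\ell$ and $\Pr_M[\sigma(v)=a]\le1/\ell$.
\item[(ii)] If $x$ is heavy or lies in a block, then $\Pr_M[\sigma(x)=a]\le1/(\Lambda\ell)$.
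\item[(iii)] If $v$ is light and $0\le t\le\ell$, then $\Pr_M[\sigma(v)=a,\ m_v\le t]\le2(t+1)/\ell^2$.
\end{enumerate}
\end{fact}

\begin{proof}
Both quantities in (i) are at most $Z(M-v)/Z(M)$. This proves (i), and also (ii) for heavy vertices. Let $x$ lie in a block $X$. If $X$ is closed and $a=1$, the probability is zero. Otherwise, by Lemma~\ref{lem:spread}(i), the number of configurations with $\sigma(x)=a$ is at most
\[
(50/r)\,Z(M+(X,a))\le(50K/r)\,Z(M)\le Z(M)/(\Lambda\ell).
\]

The probability in (iii) is at most $\ell^{-1}\Pr_{M-v}[m_v\le t]$. We work in $M-v$. Let $y\in\partial v\cap S$. If $y$ is unique and $m_v\le t$, then at most $t+1$ colors are missing from $\partial v\sm\{y\}$, and $y$ has one of them. Conditioning on all colors except that of $y$, and using (i), we get
\[
\Pr[y\text{ is unique},\ m_v\le t]\le(t+1)\,\E[1/\alpha(y)]\le(t+1)/\ell .
\]
On the other hand, if $m_v\le t$, then at least $q-t-2(k+t)-5\Lambda\ell\ge d/2$ vertices of $\partial v\cap S$ are unique. Summing over $y$ gives $\Pr_{M-v}[m_v\le t]\le2(t+1)/\ell$.
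\end{proof}

For a subset $F$ of a block $X$, let $U_a(F)$ be the set of vertices of $F$ that have no neighbor of color $a$ outside $X$. This set depends only on the coloring outside $X$. The next lemma shows that it is usually large.

\begin{lemma}\label{lem:unblocked}
For each $\delta\in(0,1/2]$ there is $\eta=\eta(\delta)\in(0,1/100)$, not depending on $K$ or $\Lambda$, such that the following holds when $\Lambda$ is large. Let $M$ be good, let $F$ be a subset of a block $X$ with $|F|\ge d/5$, and let $a\in[q]$.
\begin{enumerate}
\item[(i)] $\Pr_M[\,|U_a(F)|<\eta d\,]\le\delta$.
\item[(ii)] If at least $d/10$ vertices $y\in F$ have $e(y)\le j$, then $\Pr_M[\,|U_a(F)|<\eta d\,]\le2j/\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (ii), each of these vertices lies outside $U_a(F)$ with probability at most $j/\ell$, by Fact~\ref{fact:marginals}. If $|U_a(F)|<\eta d$, then at least half of them do. Apply Markov's inequality.

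For (i), put
\[
D=2\cdot10^5,\qquad\theta=\frac\delta{20D},\qquad\eta=\frac\delta{120}\exp(-2D/\theta).
\]
By~\eqref{eq:block}, we can choose $F'\subseteq F$ of size $\lceil d/10\rceil$ such that $e(y)\le200\zeta=D\ell$ for all $y\in F'$. For $y\in F'$, let $T_y$ be the set of its light neighbors of color $a$. Let $U'=\{y\in F':T_y=\emptyset\}$.

By Fact~\ref{fact:marginals}(ii), $\E|U'\sm U_a(F)|\le Dd/\Lambda$. So $|U'\sm U_a(F)|\ge\eta d$ has probability at most $D/(\Lambda\eta)\le\delta/2$. It remains to show that $\Pr[|U'|<2\eta d]\le\delta/2$.

Fix $y\in F'$. Call $y$ \emph{clearable} if $|T_y|\le1/\theta$ and $m_z>\theta\ell$ for every $z\in T_y$. By parts (i) and (iii) of Fact~\ref{fact:marginals},
\[
\Pr[y\text{ is not clearable}]\le D\theta+D\ell\cdot\frac{2(\theta\ell+1)}{\ell^2}\le5D\theta .
\]
Suppose $y$ is clearable and $|U'|<2\eta d$. The set $T_y$ is independent, since no waiver applies to edges within $S$. So we may recolor all its vertices at once, giving each any of at least $\theta\ell/2$ colors that differ from $a$ and $1$ and are missing from its neighborhood. Afterwards $y\in U'$. Since light vertices have fewer than $5\Lambda\ell$ neighbors in $X$, the set $U'$ has grown by at most $5\Lambda\ell/\theta\le\eta d$.

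Divide a unit weight equally among the results of each such configuration. Each result gets weight at most $(2/(\theta\ell))^{|T_y|}$. A result and the set $T_y$ determine the original configuration. So each result receives total weight at most $(1+2/(\theta\ell))^{D\ell}\le\exp(2D/\theta)$. Thus
\[
\Pr[|U'|<2\eta d]\le5D\theta+\exp(2D/\theta)\,\Pr[y\in U',\ |U'|<3\eta d].
\]
The average of the last probability over $y\in F'$ is at most $30\eta$. Hence $\Pr[|U'|<2\eta d]\le\delta/4+\delta/4$.
\end{proof}

\subsection{Adding a vertex of $S$}

The next two lemmas give the induction step for (b). In both, $v\in S$ and $M'=M-v$ is good. Probabilities and expectations refer to $M'$, and $m=m_v$. Let $s$ be the number of neighbors of $v$ that lie in blocks.

\begin{lemma}\label{lem:many}
If $s\ge10\ell$, then $\E m\ge1+\min\{\Lambda\ell,s/5\}$.
\end{lemma}

\begin{proof}
Assume $\E m\le\Lambda\ell+1$. We show that every neighbor $y$ of $v$ that lies in a block satisfies
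\begin{equation}\label{eq:half}
\Pr[y\text{ is unique},\ \sigma(y)\ne1]\le1/2 .
\end{equation}
This suffices. At most one unique neighbor has color $1$, so~\eqref{eq:unique} then gives $2(k+\E m)\ge s/2-1$, and hence $\E m\ge s/5+1$.

Let $X$ be the block of $y$. Write $P_a=\Pr[a\text{ is missing from }\partial v]$, so that $\sum_aP_a=\E m$. If $e(y)>r/10$, condition on the coloring outside $X$ and apply Lemma~\ref{lem:exceptional}. This gives
\[
\Pr[y\text{ is unique},\ \sigma(y)=a]\le(50/r)P_a .
\]
The sum over $a$ is at most $100/\Lambda$, which proves~\eqref{eq:half} in this case.

Now let $e(y)\le r/10$. Put $F=X\sm\partial v$, so $|F|\ge d/5$. Let $\eta=\eta(\delta)$, with $\delta$ chosen below. For each $a\ne1$, we split the event that $y$ is unique with color $a$ according to the coloring $\omega$ outside $X$. We need only consider those $\omega$ in which $a$ is missing from $\partial v\sm X$.

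\medskip\noindent
\textbf{Case 1:} $|U_a(F)|\ge\eta d$. By Lemma~\ref{lem:spread}(i) and Corollary~\ref{cor:insert},
\[
Z_{\cL_\omega}(\sigma(y)=a)\le\frac{50}r\,Z_{\cL_\omega+a}\le\frac{100}{\eta r}\,Z_{\cL_\omega+a}\big(\sigma^{-1}(a)\subseteq U_a(F)\big).
\]
The colorings counted on the right extend $\omega$ to configurations of $M'$ in which $a$ is missing from $\partial v$. So the total contribution of this case to~\eqref{eq:half} is at most
\[
\frac{100}{\eta r}\sum_aP_a\le\frac{200}{\eta\Lambda}\le\frac14 .
\]

\medskip\noindent
\textbf{Case 2:} $|U_a(F)|<\eta d$. Let $j$ be the largest integer in $[1,\sqrt d]$ such that at least $d/10$ vertices $x\in X$ have $e(x)\ge j$. By Lemma~\ref{lem:spread}(ii),
\[
Z_{\cL_\omega}(\sigma(y)=a)\le O\Big(\frac1{j\sqrt d}\Big)\Big(Z_{\cL_\omega+a}+\frac1d\sum_{c\ne1}Z_{\cL_\omega+a+c}\Big).
\]
Sum this over all $\omega$ with $|U_a(F)|<\eta d$. The terms on the right then count configurations with $|U_a(F)|<\eta d$ in the good instances $M'+(X,a)$ and $M'+(X,a)+(X,c)$. Each of these instances has at most $K^2Z(M')$ configurations. Let $\gamma$ be the largest probability of the event $|U_a(F)|<\eta d$ in any of them, over all $a,c\ne1$. Summing over $a$, the total contribution of this case is $O(K^2\gamma\sqrt d/j)$.

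If $j=\lfloor\sqrt d\rfloor$, then $\gamma\le\delta$ by Lemma~\ref{lem:unblocked}(i), and the contribution is $O(K^2\delta)$. Otherwise fewer than $d/10$ vertices of $X$ have $e(x)>j$, so $\gamma\le2j/\ell$ by Lemma~\ref{lem:unblocked}(ii). The contribution is then $O(K^2\sqrt d/\ell)=O(K^2/\Lambda)$. We choose $\delta$ small and then $\Lambda$ large, so that both bounds are at most $1/4$. This proves~\eqref{eq:half}.
\end{proof}

\begin{lemma}\label{lem:few}
If $s<10\ell$, then $\E m\ge\ell+1$.
\end{lemma}

\begin{proof}
Suppose $\E m<\ell+1$. Then $|\partial v|\ge q-\E m\ge d-2\ell$. By~\eqref{eq:unique}, the expected number of neighbors that are not unique is at most $3\ell$. Let $T$ be the set of vertices of $\partial v\cap S$ that are unique with probability at least $0.99$. Then $|T|\ge d-2\ell-10\ell-300\ell$. Since $v$ is sparse, $T$ contains at least $\zeta d-312\ell d\ge2\ell d$ nonadjacent pairs.

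For such a pair $x,y$, let $p_{xy}$ be the probability that $x$ and $y$ have the same color and no other neighbor of $v$ has that color. By~\eqref{eq:unique}, $\sum p_{xy}\le k+\E m\le2\ell$. So we can fix a pair with $p_{xy}\le1/d$.

Condition on all colors except those of $x$ and $y$. These two colors are then independent and uniform on the available sets $A_x$ and $A_y$. Let $Q$ be the set of colors missing from $\partial v\sm\{x,y\}$. Then $\E|Q|\le\ell+3$, and
\[
p_{xy}=\E\,\frac{|A_x\cap A_y\cap Q|}{|A_x||A_y|}.
\]
Let $\varphi=|A_x\cap Q|/|A_x|$. A unique vertex $x$ has its color in $Q$, so
\[
0.99\le\E\varphi\le\Pr[|A_x|\le200\ell]+\frac{\ell+3}{200\ell}.
\]
Hence $\Pr[|A_x|>200\ell]\le0.02$, and the same holds for $y$.

Let $\chi$ be the indicator of the event that $|A_x|,|A_y|\le200\ell$. Then $\E[\chi\sqrt\varphi\,]\ge\E[\chi\varphi]\ge0.95$. The Cauchy--Schwarz inequality and Fact~\ref{fact:marginals}(i) give
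\[
0.95^2\le\E\big[\chi|A_x\cap Q|\big]\;\E\big[1/|A_x|\big]\le\E\big[\chi|A_x\cap Q|\big]/\ell .
\]
So $\E[\chi|A_x\cap Q|]\ge0.9\ell$, and likewise for $y$. Consequently,
\[
\E\big[\chi|A_x\cap A_y\cap Q|\big]\ge1.8\ell-\E|Q|\ge\ell/2 .
\]
Thus $p_{xy}\ge(\ell/2)/(200\ell)^2=1/(80000\ell)>1/d$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ratio}}

We show that every instance $M$ is good, by induction on $|S|$ plus the number of waivers not in $R$. Part (c) then follows from Fact~\ref{fact:marginals}.

Suppose first that $S=\emptyset$ and all waivers are present. Color each block separately, avoiding color $1$ on the closed blocks. This gives a configuration, so $Z(M)>0$. Statements (a) and (b) are trivial.

Now suppose that $M$ has a relaxation, and that all its proper relaxations are good. Statement (b) follows from~\eqref{eq:extend} and Lemmas~\ref{lem:many} and~\ref{lem:few}.

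For (a), let $(X,a)\notin R$ be a waiver, and let $M'=M+(X,a)$. Put $F=X$ if $a\ne1$, and $F=X\sm B$ if $a=1$. In the second case $X$ is open, so in both cases $|F|\ge d/5$. Let $\eta=\eta(1/2)$.

By Lemma~\ref{lem:unblocked}(i), a uniform configuration of $M'$ has $|U_a(F)|\ge\eta d$ with probability at least $1/2$. Condition on any coloring outside $X$ with this property. By Corollary~\ref{cor:insert}, with probability at least $\eta/2$, all vertices of color $a$ in $X$ lie in $U_a(F)$. Such a configuration makes no use of the new waiver, so it is a configuration of $M$. Therefore
\[
Z(M)\ge(\eta/4)\,Z(M')=Z(M')/K .
\]
Finally, $Z(M)>0$ follows from (a) or (b), applied to any proper relaxation of $M$. \qed

\end{document}
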